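\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\tA}{\widetilde{\mathsf A}}
\newcommand{\hm}{\widehat m}
\newcommand{\rep}{\operatorname{rep}}

\begin{document}

\title[A sharp complexity bound]{A sharp lower bound for the complexity of real numbers with irrationality exponent close to 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be a real number with irrationality exponent $\mu$, and let $p(n)$ be the number of blocks of length $n$ in its expansion in an integer base. For $2\le\mu\le 2.05$ we prove that $\limsup p(n)/n\ge 1+\mu/(\mu^2-1)$, unless $\xi$ lies in an explicit countable set. There is no exception when $\mu\ge 2.029$, and equality is attained for every $\mu$ in every base. We also prove that $\limsup p(n)/n\ge 1+1/(\mu^2-\mu)$ whenever $\mu<2.324\ldots$ Both results improve a theorem of Bugeaud, Kaneko and Kim. The proofs follow a pair of return words through successive scales.
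\end{abstract}

\maketitle

\section{Introduction}

The irrationality exponent $\mu(\xi)$ of an irrational real number $\xi$ is the least upper bound of the numbers $\mu$ such that $|\xi-p/q|<q^{-\mu}$ for infinitely many fractions $p/q$. It is never less than $2$, and it equals $2$ almost everywhere. We ask how simple the digits of $\xi$ can be when $\mu(\xi)$ is prescribed.

For an infinite word $\bfx$ over a finite alphabet, let $p(n,\bfx)$ be the number of its factors of length $n$, and put
$$
\rho(\bfx)=\limsup_{n\to\infty}\frac{p(n,\bfx)}n .
$$
If $\bfx$ is not ultimately periodic, then $p(n+1,\bfx)>p(n,\bfx)\ge n+1$ by the Morse--Hedlund theorem. When $\bfx$ is the sequence of digits of the fractional part of $\xi$ in an integer base $b\ge2$, we write $\rho(\xi,b)=\rho(\bfx)$.

Adamczewski \cite{Ad10} showed that $p(n,\bfx)-n$ tends to infinity if $\mu(\xi)=2$. Bugeaud and Kim \cite{BK17} obtained $\rho(\xi,b)\ge 8/7$ in that case, together with a bound for exponents slightly above $2$. The best earlier estimates that we know are the next two.

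\begin{theorem}[Bugeaud and Kim \cite{BK25}]\label{old1}
If $\mu=\mu(\xi)$, then
$$
\rho(\xi,b)\ge\frac{\mu+\sqrt{4(\mu-1)^3+\mu^2}}{2\mu(\mu-1)} .
$$
\end{theorem}

\begin{theorem}[Bugeaud, Kaneko and Kim \cite{BKK}]\label{old2}
If $\rho=\rho(\xi,b)<4/3$, then
$$
\mu(\xi)\ge 2+\frac{4-3\rho}{\rho(9-4\rho)} .
$$
\end{theorem}

The first bound decreases from $1.207\ldots$ to $1$ as $\mu$ goes from $2$ to the real root $\mu_2=2.324\ldots$ of $X(X-1)(X-2)=1$. The bound for $\rho$ given by the second decreases from $4/3$ to $1$ as $\mu$ goes from $2$ to $2.2$.

Our aim is to find the exact dependence on $\mu$ on an interval of exponents. Let $\sigma$ be the substitution $0\mapsto0110$, $1\mapsto011$. We call a word \emph{exceptional} if one of its suffixes is the image under a morphism of the word
$$
10\,\sigma(10)\,\sigma^2(10)\,\sigma^3(10)\cdots .
$$
Over a given alphabet there are only countably many exceptional words.

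\begin{theorem}\label{main}
Let $b\ge2$ be an integer and let $2\le\mu\le2.05$. Every real number $\xi$ with $\mu(\xi)=\mu$ satisfies
\begin{equation}\label{sharp}
\rho(\xi,b)\ge 1+\frac{\mu}{\mu^2-1},
\end{equation}
unless its $b$-ary expansion is exceptional and $\rho(\xi,b)\ge(21+5\sqrt2)/17=1.6512\ldots$ In particular, \eqref{sharp} holds without exception if $2.029\le\mu\le2.05$. For every $b$ and $\mu$, some $\xi$ with $\mu(\xi)=\mu$ gives equality in \eqref{sharp}.
\end{theorem}

For instance, at $\mu=2.05$ the minimum of $\rho(\xi,b)$ is $1.640\ldots$, while Theorem~\ref{old2} gives about $1.24$. Our second result covers the whole range in which Theorem~\ref{old1} or Theorem~\ref{old2} is non-trivial.

\begin{theorem}\label{wide}
Let $b\ge2$ be an integer and $\xi$ an irrational real number. If $\mu=\mu(\xi)<\mu_2$, then
$$
\rho(\xi,b)\ge1+\frac1{\mu(\mu-1)} .
$$
\end{theorem}

This bound is larger than both earlier ones throughout that range. It shows that $\rho(\xi,b)\ge4/3$, which is proved in \cite{BKK} for $\mu(\xi)=2$, holds as soon as $\mu(\xi)\le2.3$.

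Two questions are left open. First, we could not compute the irrationality exponent of the numbers with exceptional expansion, so we do not know whether \eqref{sharp} really fails for some of them when $\mu<2.029$. Second, we do not know the optimal bound for $\mu>2.05$. Some restriction on $\mu$ is needed in \eqref{sharp}, since there are numbers with Sturmian expansion and finite exponent.

Both theorems come from a statement about words. As in \cite{BKK}, for $\bfx=x_1x_2\cdots$ let $r(n,\bfx)$ be the least $j$ such that $x_{j+1}\cdots x_{j+n}=x_{i+1}\cdots x_{i+n}$ for some $0\le i<j$, and put $\rep(\bfx)=\liminf r(n,\bfx)/n$. For $0<\theta\le1$ set
$$
c_0=\frac{\theta^2}{1+\theta},\qquad c_1=\frac{\theta(1+\theta)}{1+2\theta}.
$$

\begin{theorem}\label{comb}
Let $\bfx$ be a word which is not ultimately periodic, and suppose that $\rep(\bfx)\ge\theta$, where $0<\theta\le1$.

{\rm(i)} If $\theta^2+\theta^3>1$, then $\rho(\bfx)\ge1+c_0$.

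{\rm(ii)} If $\theta>19/20$ and $\rho(\bfx)<1+c_1$, then $\bfx$ is exceptional and $\rho(\bfx)\ge(21+5\sqrt2)/17$.
\end{theorem}

We take from \cite{BKK} the Rauzy graphs made of two cycles, the essential right-special words, and the passage from a pair of cycles $(\sU,\sV)$ to $(\sU,\sU\sV^q)$. Related descriptions of words of low complexity are due to Heinis \cite{He02}, Aberkane \cite{Ab03}, and Creutz and Pavlov \cite{CP1,CP2}. Above the slope $3/2$, special words running through both cycles cause new phenomena; see \cite{CP2,KK}. The extremal numbers are lacunary series like those of \cite{Bu08}, which already serve as examples in \cite{BK17}.

In \cite{BKK}, the structure of $\bfx$ is deduced from its complexity alone, and repetitions are located afterwards. We use the hypothesis on repetitions from the start. This keeps the structure under control for slopes up to $5/3$. It leaves six kinds of transitions, acting linearly on a few lengths, and we then decide which sequences of transitions can continue forever. No recurrence is assumed.

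\section{Auxiliary lemmas}

\subsection{Standing assumptions}
Suppose that $\bfx$ contradicts part (i) of Theorem~\ref{comb}, or satisfies the hypotheses of part (ii). After decreasing $\theta$ slightly, we have $\theta<1$ and $\rep(\bfx)>\theta$, and we can choose $c$ so as to be in one of two settings:
\begin{itemize}
\item[(I)] $\theta^2+\theta^3>1$ and $\rho(\bfx)-1<c<c_0$;
\item[(II)] $\theta>19/20$ and $\rho(\bfx)-1<c<c_1$.
\end{itemize}
Put $\eta=1-\theta$ and $\nu=1/\theta$. In both settings
\begin{equation}\label{const}
c<c_1\le\tfrac23-\tfrac59\eta,\qquad c+2\eta<1,\qquad 1+c<\theta(1+\theta).
\end{equation}
In particular, for non-negative numbers $e,h,m$,
\begin{equation}\label{lin}
e+h<c(m+h)\quad\Longrightarrow\quad 3e+h<2m-\tfrac53\eta(m+h).
\end{equation}
We number the letters of $\bfx$ starting from a large integer $K$. Then:
\begin{equation}\label{rep}
\text{if a word of length $n$ occurs at positions $s'<s$, then $\theta n\le s$.}
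\end{equation}

\subsection{Special words and frames}
A factor is \emph{right-special} if it can be followed by two different letters. As $\rho(\bfx)<2$, we have $p(n+1,\bfx)=p(n,\bfx)+1$ for infinitely many $n$. For such $n$ there is only one right-special factor of length $n$, and it is a suffix of all longer ones. These factors are therefore the suffixes of a left-infinite word $\omega$, and every suffix of $\omega$ is right-special.

\begin{definition}
A \emph{frame} consists of a suffix $w$ of $\omega$, two words $\sA,\sB$ with different last letters, a possibly empty suffix $\tA$ of $\sA$, and a factorization
$$
\bfx=P\,\tA\,y_1y_2y_3\cdots,\qquad y_i\in\{\sA,\sB\}.
$$
We require that the occurrences of $w$ start exactly where the $y_i$ start, and that the common prefix $w$ of $\sA w$ and $\sB w$ is followed by different letters in these two words.

The \emph{coding} of the frame is $\bfy=\sA y_1y_2\cdots$, read as a word on two letters. Its \emph{type} is the integer $j\ge0$ such that $\bfy$ begins with $\sA\sB^j\sA$. We put
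$$
m=|w|,\quad A=|\sA|,\quad B=|\sB|,\quad N=A+B,\quad g=|\tA|,\quad f=A-g,
$$
$$
t=K+|P|,\qquad d=N-m,\qquad e=t+d,\qquad \bar e=e+\eta m .
$$
\end{definition}

Thus $\tA$ starts at position $t$. For a word $z$ on $\sA,\sB$, the length $|z|$ always counts letters of $\bfx$. The word $y_1y_2\cdots$ has at most $N$ factors of length $m+1$, so $d\ge2$.

A long suffix of $\omega$ ends with some $y_iw$. Hence $\sU w$ is a suffix of $\omega$ for exactly one $\sU\in\{\sA,\sB\}$, and both $\sU\sA$ and $\sU\sB$ occur in $y_1y_2\cdots$. We write $\sV$ for the other element of $\{\sA,\sB\}$.

A right-special factor of $\bfx$ is \emph{new} if it ends with $w$ and is not a suffix of $\omega$. New words are found as follows. Let $Z\in\{\sA,\sB\}$ and let $Zz$ be right-special in $\bfy$. Then the suffixes of $Zzw$ of length $m+|z|+i$ are right-special in $\bfx$ for $1\le i\le|Z|$, or for $1\le i\le g$ if the initial occurrence of $Zz$ in $\bfy$ has to be used. Since $\sA$ and $\sB$ end with different letters, distinct words $Zz$ give disjoint families. The family consists of new words if $Zz$ ends with $\sV$. If $\sA z$ and $\sB z$ are both right-special, then at least one of their two families consists of new words.

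\begin{definition}
Let $h(n)$ be the number of new words of length at most $n$. A \emph{ceiling} of a frame is an integer $\hm\le\min\{N+g,\ m+\max(A,B)\}$ such that
\begin{equation}\label{ceil}
e+h(n)<cn\qquad\text{for all } n\ge\hm .
\end{equation}
\end{definition}

\begin{lemma}\label{start}
There is a frame with a ceiling.
\end{lemma}

\begin{proof}
Take a large $m$ with $p(m+1,\bfx)=p(m,\bfx)+1$, and let $w$ be the right-special factor of length $m$. It has two extensions, and it occurs infinitely often because $\bfx$ is not ultimately periodic. The letter following $w$ determines $\bfx$ up to the next occurrence of $w$. So, if we cut $\bfx$ at the start of every occurrence, we get a prefix followed by blocks of exactly two kinds $\sA,\sB$, and $N\ge m+2$ as above.

If $\sA$ and $\sB$ end with the same letter $a$, then all occurrences of $w$ but the first are preceded by $a$. Thus $aw$ is the only right-special factor of length $m+1$, and we replace $w$ by $aw$. This does not change $N$, so after finitely many replacements the last letters differ.

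Let $\tA$ be the longest suffix of the prefix which is also a suffix of a block, and name that block $\sA$. This is a frame. A factor of length $m+1$ determines, and is determined by, the word leading from its start to the next occurrence of $w$. So these factors correspond to the non-empty suffixes of $P\tA$, $\sA$ and $\sB$, and $p(m+1,\bfx)=N+|P|=m+e-K$. For $n\ge m$, counting right-special words gives $p(n+1,\bfx)\ge n+e-K+h(n)$. Since $c>\rho(\bfx)-1$ and $m$ is large, $m$ is a ceiling.
\end{proof}

From now on, every frame comes with a ceiling.

\subsection{Repetitions}

\begin{lemma}
In a frame of type $j$ we have, for $0\le i\le j$,
\begin{align}
f+(i-1)B&\le e+\eta(m+(i-1)B),\tag{R1}\\
g-(j-1)B&\le e+\eta(m+g),\tag{R2}\\
B-f&\le e+\eta(m-f),\tag{R3}\\
\theta g&\le e+B,\tag{R4}\\
\theta(N+(i-1)B)&\le e+g+B,\tag{R5}\\
c_0(N+(i-1)B)&\le e+B,\tag{R6}\\
c_1(N+(i-1)B+g)&\le e+g+B.\tag{R7}
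\end{align}
\end{lemma}

\begin{proof}
We use \eqref{rep}; an inequality whose length $n$ is not positive is trivial. The word $\sB^iw$ starts at $t+g$ and has period $B$. Hence $\theta(m+(i-1)B)\le t+g+B$, which is (R1) and implies (R5). The word $\tA w$ occurs at $t$ and at $t+A+jB$, which gives (R2). It has period $A$, so $\theta(m-f)\le t+A$, which is (R3). It begins with the last $m-f$ letters of $w$, and these have period $B$. So $\theta(g-d)\le t+B$, which implies (R4). Finally, (R4) and (R5) give (R6) and (R7), because $1/c_0=\nu+\nu^2$ and $1/c_1=\nu+1/(1+\theta)$.
\end{proof}

By (R7) and \eqref{ceil}, a frame of type $j\ge2$ satisfies
\begin{equation}\label{few}
h\bigl(N+(j-1)B+g\bigr)<g+B .
\end{equation}
In a frame of type $1$, inequalities (R1)--(R3) read
\begin{equation}\label{one}
f\le\bar e,\qquad g\le\nu\bar e,\qquad B\le\bar e+\theta f .
\end{equation}
Such a frame has $N\le(2+\theta+\nu)\bar e$, and therefore
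\begin{equation}\label{kappa}
e\ge\kappa N,\qquad\text{where }\kappa=\frac{\theta^3+\theta^2-1}{(1+\theta)^2}>0 .
\end{equation}

\section{Evolution of the frames}

\begin{lemma}\label{runs}
There is only one integer $q\ge1$ such that $\sU\sV^q\sU$ occurs in $y_1y_2\cdots$.
\end{lemma}

\begin{proof}
Suppose there are several, and let $i$ be the least. Then $\sU\sV^i$ is right-special in $y_1y_2\cdots$, so there are new words of all lengths in $(m,m+N]$. By \eqref{ceil}, $N<c(m+N)$. This is impossible in setting (I), where $c<1/2$.

Consider setting (II). By \eqref{ceil} and \eqref{lin}, for $u\ge0$,
\begin{equation}\label{budget}
h(m+N+u)\ge N+u\quad\Longrightarrow\quad 3\bar e+u<N .
\end{equation}
In particular $3\bar e<N$. The type is at most $1$ by \eqref{few}. It is not $0$, since (R1) and (R2) would give $N\le\bar e+2(B+\theta g)\le3\bar e$. So \eqref{one} holds, and $N-u\le3\bar e$ for $u=\min(g,B)$. By \eqref{budget}, there is no room for $u$ further new words of length at most $m+N+u$. It follows that $i=1$ and that:
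\begin{itemize}
\item none of $\sV\sV$, $\sU\sU\sV$, $\sV\sU\sV$ is right-special in $\bfy$;
\item if $z$ ends with $\sU$ and $|z|\le N$, then $\sA z$ and $\sB z$ are not both right-special in $\bfy$.
\end{itemize}

Put $X=\mathsf{AB}$, $Y=\mathsf{AABB}$, $C=XY$ and $D=\mathsf{ABA}$. In the table below, the word $z$ is a suffix of $\Pi$ and has an earlier occurrence. If $\bfy$ begins with $\Pi$, then \eqref{rep}, applied to $zw$, gives $v\le\bar e+\eta|z|$, where $v=N+f+2|z|-|\Pi|$.
$$
\begin{array}{l|l|l}
\Pi&z&v\\ \hline
\mathsf{ABAB}&\tA\sB&g+B\\
\mathsf{ABAAA}&\mathsf{AA}&f+A\\
\mathsf{ABAABA}&\tA\mathsf{BA}&g+B\\ \hline
XYY\sA&\sB Y\sA&N+f+B\\
XYXY\sA&\tA\sB Y\sA&N+g\\
XYXXX\sA&\sB XX\sA&f+B\\
XYXXYX\sA&\tA\sB YX\sA&N+g\\ \hline
C\mathsf{ABBAB}&\mathsf{ABBAB}&f+B\\
CC&\tA\sB Y&g+B\\
CD^3\mathsf{AB}&D^2\mathsf{AB}&f+A\\
CDCD\sA&\tA\sB YD\sA&N+g
\end{array}
$$
In every line $|z|\le6N$, and $v\ge N-\nu\bar e$ by \eqref{one}. We would get $0.7N\le(1+\nu)\bar e<0.69N$. So none of these words is a prefix of $\bfy$. By the first three lines, $\bfy$ begins with $C$.

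Suppose that $\sU=\sA$. Then $\mathsf{BBB}$ does not occur, and $\mathsf{AAB}$ is always followed by $\sB$. As $\mathsf{ABA}$ occurs in $y_1y_2\cdots$, the word $\mathsf{BABA}$ occurs, so $\mathsf{BAB}$ is always followed by $\sA$. Moreover $\mathsf{BA}$ is right-special, so $\mathsf{AAA}$ does not occur. Hence $\bfy$ is a concatenation of copies of $X$ and $Y$. The pairs $XX$ and $YY$ do not both appear, since otherwise $\mathsf{ABA}$ and $\mathsf{BBA}$ would both be right-special. Thus $\bfy$ begins with a word of the second group, a contradiction.

Suppose that $\sU=\sB$. Then $\mathsf{AAA}$ does not occur, and $\mathsf{ABA}$ is always followed by $\sA$. As $\mathsf{BAB}$ occurs, $\mathsf{BBA}$ is always followed by $\sB$. Moreover $\mathsf{AB}$ is right-special, so $\mathsf{BBB}$ does not occur. Hence $\bfy$ begins with $C\mathsf{ABBAB}$, $CC$, $CD^3\mathsf{AB}$ or $CDC$. In the last case $\mathsf{AAB}$ is right-special, so $\mathsf{BAB}$ is not, and $\bfy$ begins with $CDCD\sA$. This is again a contradiction.
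\end{proof}

\begin{proposition}\label{steps}
Let $j$ be the type of a frame, let $q$ be as in Lemma~\ref{runs}, and put $H=(q-1)|\sV|$. One of the following six cases, called \emph{steps}, occurs.
$$
\begin{array}{c|c|l|l|l}
\text{step}&\sU&\text{condition}&(f',g',B')&h\\ \hline
\alpha_q&\sA&j=0&(f,\ g,\ N+H)&H\\
\gamma_q&\sA&j=q&(f,\ g+B+H,\ A)&H\\
E&\sA&j=1,\ q=2&(N,\ B,\ A)&g+B\\
\beta_q&\sB&j\ge1&(f+B+H,\ g,\ B)&H\\
\delta_q&\sB&j=0,\ q\ge2&(f+B+H-A,\ g+A,\ B)&H\\
L&\sB&j=0,\ q=1&(B,\ A,\ B)&g
\end{array}
$$
The step produces a frame with $w'=\sU w$, with $(f',g',B')$ as shown, and with
$$
\{A',B'\}=\{|\sU|,N+H\},\quad m'=m+|\sU|,\quad d'=d+H,\quad e'=e+h
$$
and ceiling $\hm'=\max(\hm,m+h)$. Moreover,
\begin{equation}\label{cost}
e+h'<c\max(\hm,m+h')\qquad\text{for every integer } 0\le h'\le h .
\end{equation}
A step $\beta_q$ lowers the type by one. The frame produced by $E$ has type $0$ only if $\bfy$ begins with $\mathsf{ABAB}$.
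\end{proposition}

\begin{proof}
Let $\sU=\sA$ and $1\le j\ne q$. Then $\sB^{\max(j,q)-1}$ and $\sA\sB^{\min(j,q)}$ are right-special in $\bfy$. If $j>q$, we get $g+B$ new words of length at most $m+qB+g$, contrary to \eqref{few}. If $j<q$ and $q\ge3$, we get $g+2B$ new words of length at most $n=\max(m+2B,N+jB+g)$. But $c_1n\le e+g+2B$: for the second term this follows from (R7), and for the first from (R5) and $c_1\nu+2c_1=1+\theta$. This contradicts \eqref{ceil}. Only the case $E$ remains.

The coding cannot begin with $\mathsf{AAA}$. Otherwise $\tA\sA w$ occurs at $t$ and $t+A$, so that $N+g\le e+2\eta(N+g)$, contrary to \eqref{const} and \eqref{ceil}.

Now cut $\bfx$ at the occurrences of $\sU w$. The blocks are $\sU$ and $\sU\sV^q$. We take $\sA'=\sU$ in case $\alpha_q$, and $\sA'=\sU\sV^q$ otherwise. For $\tA'$ we take, in the order of the table, $\tA$, $\tA\sB^q$, $\sB$, $\tA$, $\tA\sA$, $\sA$. This gives a frame with the stated parameters, and the assertions on types are clear.

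The suffixes longer than $w$ of $\tA\sB w$ (case $E$), of $\tA w$ (case $L$), or of $\sV^{q-1}w$ (other cases) are new words of lengths $m+1,\dots,m+h$. This proves \eqref{cost}. None of them ends with $w'$, so \eqref{ceil} holds for the next frame when $n\ge\hm'$. Finally, $\hm'\le N+H+g\le N'+g'$, and $\hm'\le m'+\max(A',B')$ because $h\le N+H$.
\end{proof}

Starting from Lemma~\ref{start}, we obtain an infinite sequence of frames and steps. A statement about \emph{late} frames or steps is one which holds for all but finitely many of them. We write $\alpha,\beta,\gamma,\delta$ when $q$ is not specified.

\begin{lemma}\label{unbounded}
Infinitely many steps have $\sU=\sA$.
\end{lemma}

\begin{proof}
Otherwise $B$ is eventually constant. Since $\beta_1$ lowers the type, infinitely many steps are $L$, $\delta$, or $\beta_q$ with $q\ge2$. They have $h\ge g$, so $e+g<c(N+g)$. With (R7) this gives $(c_1-c)N<2B$, whereas $N\to\infty$.
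\end{proof}

Call a frame \emph{plain} if $e\le c(g+B)$, and \emph{light} if $g\le d$.

\begin{lemma}\label{late}
Late frames have the following properties.

{\rm(a)} We have $\hm\le N$, and $\hm\le\max(A,B)$ unless the frame is produced by $E$. We have $A>B$ unless the frame is produced by $\alpha$.

{\rm(b)} The steps $\alpha,\gamma,L$ produce plain frames. The steps $E$, $\delta$ and $\beta_q$ with $q\ge2$ produce light frames. The step $\beta_1$ preserves both properties.

{\rm(c)} A frame of type $0$ is not plain. Hence it is light and has $A>B$.

{\rm(d)} The steps $\alpha_q,\beta_q,\gamma_q,\delta_q$ with $q\ge2$ produce frames with $e\le c(\min(A,B)+2d)$. This inequality is preserved by $\alpha_1,\beta_1,\gamma_1$.
\end{lemma}

\begin{proof}
Let $M=g+B$. In a plain frame of type $0$, (R5) gives $A\le\nu(1+c)M$. Then (R2) gives $M\le cM+\eta(A+M)$, contrary to the last inequality of \eqref{const}.

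Recall that $e'<c\hm'$ and $\hm'\le N+H+g$. For a step with $\sU=\sA$ this bound is at most $N'$, and for $\alpha$ and $\gamma$ it equals $g'+B'$. The assertions of (b) on $E$, $\beta_1$ and $\beta_q$ are read from the table. From the first step with $\sU=\sA$ onwards, we see by induction that every frame is plain or light and has $\hm\le N$. Indeed, $\delta$ and $L$ are applied only to light frames, $\delta$ does not increase $g-d$, and $L$ then gives $\hm'\le N=g'+B'$. Every step other than $E$ then gives $\hm'\le N+H=\max(A',B')$. This proves (a)--(c). For (d), note that $N+H\le|\sU|+2H$ when $q\ge2$.
\end{proof}

\section{The bound for exponents below $\mu_2$}

\begin{proof}[Proof of Theorem~\ref{comb}{\rm(i)}]
We work in setting (I), with late frames. By \eqref{cost} and Lemma~\ref{late}(a),
\begin{equation}\label{cost0}
e+h'<c_0\max(N,m+h')\le c_0(N+h')\qquad(0\le h'\le h).
\end{equation}
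We first show that no step has $q\ge2$. Suppose that one does.

\emph{The frame has type $0$.} It is light and $h\ge B$. Put $M=e+B$. By (R1), $\theta(m-B)\le t+g+B\le M$, so $N\le(1+\nu)M$. By (R2), $B\le e+\eta m$, so $(1+\theta)B\le M+\eta(m-B)\le\nu M$. Hence $m+B\le(\nu+\nu^2)M$. This contradicts \eqref{cost0} with $h'=B$.

\emph{The frame has type at least $2$ and $h\ge B$.} Then (R6) contradicts \eqref{cost0} with $h'=B$.

\emph{The step is $E$.} By (R5), $N+h\le(1+\nu)(e+h)$, contrary to \eqref{cost0}.

\emph{The step is $\beta_q$, the type is $1$ and $A>B$.} By \eqref{kappa} and \eqref{cost0} with $h'=A\ge N/2$, we get $2\kappa+1<3c_0$. But
$$
(1+\theta)^2(2\kappa+1-3c_0)=(1-\theta)(\theta^2+\theta-1)>0 .
$$

\emph{The step is $\beta_q$ and $A<B$.} By the first case, the preceding step is $\alpha_1$. Use the parameters of the frame to which $\alpha_1$ is applied. There (R2) gives $g+B\le e+\eta N$. In the next frame, (R1) gives $f\le e+\eta(N+A)$ and \eqref{cost0} gives $e+A<c_0(N+2A)$. As $N\le2A$, we obtain
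$$
(1-2c_0)(N+2A)<\eta(2N+A)\le\tfrac54\eta(N+2A).
$$
But $1-2c_0=\eta(1+2\theta)/(1+\theta)>\frac54\eta$.

These cases are exhaustive, so all late steps have $q=1$. Thus $d$ is eventually constant, and each step adds at most $d$ to $e$, because $L$ is applied only to light frames. By (R3), $N\le(c+\eta)N+2A$, so $A\to\infty$. Then $B\to\infty$ by Lemma~\ref{unbounded}. The increments of $N$ therefore tend to infinity, and $e/N\to0$.

On the other hand, infinitely many frames are plain, so have type at least $1$, and only $\beta_1$ can be applied when the type is at least $2$. Hence infinitely many frames have type $1$. This contradicts \eqref{kappa}.
\end{proof}

\section{The sharp bound}

In this section we are in setting (II), so $\eta<1/20$ and $c<2/3$. All frames and steps are late. Our goal is to show that the steps $E$ and $\gamma_1$ alternate.

\subsection{Restrictions on consecutive steps}

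\begin{lemma}\label{local}
{\rm(a)} A plain frame satisfies $g+B>e+\eta(m+g+B)$.

{\rm(b)} A frame with $e\le c(f+B)$ has type at most $1$.

{\rm(c)} A step $\gamma$ applied to a plain frame produces a frame of type at least $2$.

{\rm(d)} If a plain frame is produced by $\beta_1$ or $L$ and satisfies $3e\le2B+10d$, then the next step is not $\gamma$.
\end{lemma}

\begin{proof}
Note that $\frac53\nu<1.76$.

(a) Put $M=g+B$. By (R5), $A\le1.76M$, so $e+\eta(m+M)\le(c+3.76\eta)M<M$.

(b) Put $M=f+B$. By (R4), $g\le1.76M$. If the type is at least $2$, then (R1) gives $M\le e+\eta(g+2M)<M$.

(c) Put $M=g+B$. By (R5) with $i=q$, we have $N+H\le1.76M$. If the next frame has type at most $1$, then (R2) there gives $M\le e+\eta(m+A+M+H)\le(c+4.52\eta)M<M$.

(d) Here $f\ge B$ and $\hm\le A$. Suppose that $\gamma$ is applied. By (c) and (b), $e+H>c(f+A)\ge c\hm$, so $e+H<c(m+H)$ by \eqref{cost}. Now \eqref{lin}, and (R1) before and after the step, give
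\begin{gather*}
3e+H<2m-\tfrac53\eta(m+H),\qquad f+H\le e+\eta(m+H),\\
f+A\le e+H+\eta(m+2A).
\end{gather*}
Add the first two inequalities to twice the third. We get $B+2d\le3f-2B+2d<\frac{16}3\eta N$. But (R6) gives $N\le2.17(e+B)\le3.62(B+2d)$, and $3.62\cdot\frac{16}3\eta<1$.
\end{proof}

Call a step \emph{long} if $h\ge g+B$ and the frame has type at least $1$. Every step $E$ is long.

\begin{lemma}\label{long}
A frame to which a long step is applied has type $1$. It satisfies $e+g+B<c(m+g+B)$ and
\begin{gather}
3e+2d<2f+g+B-\tfrac53\eta(m+g+B),\label{star}\\
-\eta m\le e-f\le\tfrac12\min(A,B)-d.\label{phi}
\end{gather}
It cannot satisfy both $B\le\frac32d$ and $e\le4d$.
\end{lemma}

\begin{proof}
The type is $1$ by \eqref{few}. By (R5), $e+g+B\ge\theta N>c\hm$, so \eqref{cost} and \eqref{lin} give the first inequality and \eqref{star}. The lower bound in \eqref{phi} is (R1). The upper bound follows on combining \eqref{star} with (R2) and with (R3).

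Put $S=2f+g$. By (R1) and (R2), $S\le3e+\eta(3m+g)\le3e+\eta(4S+3B)$. With \eqref{star}, the first of these inequalities gives
$$
2d-B<\eta\bigl(\tfrac43m-\tfrac23g-\tfrac53B\bigr)\le\tfrac23\eta(S-2d).
$$
If $B\le\frac32d$ and $e\le4d$, then $S\le16d$, and we get $d/2<14d/30$, which is false.
\end{proof}

\begin{lemma}\label{afterE}
A step $E$ produces a frame of type $1$, and it is followed by $\beta_1$ or $\gamma_1$.
\end{lemma}

\begin{proof}
Use the parameters before the step, and put $\phi=e-f$. Then $(f',g',B')=(N,B,A)$, $e'=N+\phi$ and $m'=m+A$.

By (R3) and \eqref{phi}, $B\le\frac52A+\eta N$, so $B\le3A$. If the new type were at least $2$, then (R1) would give $A\le\phi+\eta(m+2A)\le(\frac12+6\eta)A$, which is false.

If the new type is $1$ and the next step is neither $\beta_1$ nor $\gamma_1$, then that step is long. In this case \eqref{star} gives $3\phi<-\frac53\eta(m+N)\le-\frac{10}3\eta m$, contrary to \eqref{phi}. In particular, two steps $E$ are never separated by steps $\beta_1$ only, nor adjacent.

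Suppose that the new type is $0$. Then $\bfy$ begins with $\mathsf{ABAB}$, and the repetition of $\tA\sB w$ gives
\begin{equation}\label{thin}
g+B\le e+\eta(m+g+B).
\end{equation}
By Lemma~\ref{local}(a) the frame is not plain. So the last earlier step other than $\beta_1$ is $\beta_q$ or $\delta_q$ with $q\ge2$. By Lemma~\ref{late}, $e\le cA$ and $e\le c(B+2d)$. Adding (R1) to \eqref{thin}, we get $N\le2e+3\eta N\le\frac23(N+2d)+3\eta N$, whence $d>N/8$. But \eqref{star}, \eqref{thin} and (R1) give $d<\eta m$.
\end{proof}

\subsection{Frames of type $0$}
By Lemmas~\ref{late} and~\ref{afterE}, a frame of type $0$ is of one of two kinds. In the \emph{first kind}, the two preceding steps are $E,\beta_1$. Then the table and \eqref{phi} give
\begin{equation}\label{kind1}
A=2B+2g,\qquad e\le B+\tfrac32g,\qquad f-e\ge B-\tfrac12g .
\end{equation}
In the \emph{second kind}, the last step other than $\beta_1$ is $\beta_q$ or $\delta_q$ with $q\ge2$. Using Lemma~\ref{late} and (R5), we have for both kinds
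\begin{equation}\label{zero}
f\ge B,\qquad g\le d,\qquad e\le B+\tfrac32d,\qquad \theta A\le2B+\tfrac52d .
\end{equation}

\begin{proposition}\label{noL}
Every frame of type $0$ satisfies $B\le2d+\frac12g$. The steps $\delta$ and $L$ do not occur.
\end{proposition}

\begin{proof}
(1) \emph{Frames of the second kind satisfy $B\le\frac32d$.} Consider the relevant step $\beta_q$ or $\delta_q$. If it is applied with $A>B$, then $d'\ge B$. Otherwise it follows a step $\alpha$, applied to a frame of type $0$ whose parameters we mark with the index $0$. The table gives $B-d'\le B_0-d_0$ and $d'\ge A_0>B_0$. So $B\le2d$ for all frames of the second kind. It follows that $B_0-d_0\le A_0/2$ for both kinds, and hence that $B\le\frac32d'$.

(2) \emph{After $L$, the first step other than $\beta_1$ is a step $\gamma$.} Use the parameters of the frame to which $L$ is applied. The step in question is applied to a plain frame with $(f_*,g_*,B_*)=(F,A,B)$ for some $F\ge B$, with $d_*=d$ and
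\begin{equation}\label{postL}
e_*=e+g\le B+\tfrac52d .
\end{equation}
If the step is not $\gamma$, it is long, and Lemma~\ref{long} forces $B>\frac32d$. By (1), the frame to which $L$ is applied is then of the first kind, with $g<\frac23B$. By \eqref{kind1}, $f-e>\frac23B$ and $N<\frac{13}3B$. However, (R5) and (R2) in the later frame give $N_*\le1.76N$ and $f-e\le\eta(N_*+A)\le2.76\eta N<0.6B$.

(3) \emph{A frame to which $E$ is applied satisfies $A\le\frac52B+2d$.} We first check that $A\le2B$ or $e\le c(B+2d)$. The last earlier step other than $\beta_1$ is neither $E$ nor $L$. If it has $q\ge2$, Lemma~\ref{late}(d) applies. If it is $\alpha_1$, it produces a frame of type at most $1$ by Lemmas~\ref{late}(a) and~\ref{local}(b). So it is followed at once by $E$, and $A<B$.

Let it be $\gamma_1$, applied to a frame with index $0$. If that frame is produced by $\alpha_q$ with $q\ge2$, Lemma~\ref{late}(d) applies again. Otherwise Lemma~\ref{late}(a) gives $e_0\le c(f_0+A_0)$. Here we use $f_0\ge B_0$ if the frame is produced by $E$, and the first inequality of \eqref{zero} for the preceding frame if it is produced by $\alpha_1$. By Lemma~\ref{local}(b), $\gamma_1$ is followed at once by $E$. By Lemma~\ref{local}(c) the frame with index $0$ is not plain, so $A_0>B_0$, and $A=A_0+B_0\le2A_0=2B$.

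It remains to treat the case $e\le c(B+2d)$. Lemma~\ref{long} gives $d<\frac23B$. By (R1) and (R2), $A\le2e+\eta(3A+2B)$, so $A\le1.7B+3.2d\le\frac52B+2d$.

(4) By (3) and the table, frames of the first kind satisfy $B\le2d+\frac12g$. By (1), so do those of the second kind. In \eqref{postL} we now have $3e_*\le2B+10d$. Hence (2) and Lemma~\ref{local}(d) exclude $L$.

Suppose that $\delta$ is applied. Since $\hm\le m+A$, \eqref{cost} and \eqref{lin} give $3e+2d<A+2B-\frac53\eta(m+A)$. Adding (R1) to twice (R2) gives $f+2g+B\le3e+\eta(3m-B+2g)$. As $A>B$, we obtain
$$
2d+g-B<\eta\bigl(\tfrac43m-\tfrac53A-B+2g\bigr)\le2\eta g,
$$
contrary to $B\le2d+\frac12g$.
\end{proof}

The next lemma rules out the evolution followed by the period-doubling word.

\begin{lemma}\label{doubling}
It is impossible that all late steps are among $\alpha_q,\beta_q,\gamma_q$ with $q\ge2$ and have $|\sU|>|\sV|$.
\end{lemma}

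\begin{proof}
Suppose they are. Index the frames by $i$ and put $\ell_i=|\sV_i|$. Then
$$
\ell_{i+1}=|\sU_i|,\quad \ell_{i+2}=\ell_{i+1}+q_i\ell_i,\quad m_{i+1}=m_i+\ell_{i+1},\quad e_{i+1}=e_i+h_i,
$$
where $h_i=(q_i-1)\ell_i$. So $e_i-m_{i-1}$ is non-decreasing. There are arbitrarily large $i$ with $m_i+h_i\ge\hm_i$. For these, \eqref{cost} gives $h_i<2m_i-3e_i\le2\ell_i-m_{i-1}+O(1)$. Thus $q_i=2$ and $\hm_{i+1}\le m_{i+1}$, so the same holds for all later indices. Consequently $\ell_i/2^i$ has a positive limit, and $m_i\sim e_{i+1}\sim2\ell_i$. Then $e_{i+1}<c(m_i+\ell_i)$ contradicts $c<2/3$.
\end{proof}

Call a frame of type $0$ \emph{stretched} if $f-e>\eta(m+A)$. By \eqref{cost} and $\hm\le m+d$, every step has $h\le2m$. So a step $\beta_q$ applied to a frame of type $1$ produces a frame of type $0$ with
\begin{equation}\label{beta}
f'-e'=f-e+B,\qquad m'+A'\le3m+A+2B .
\end{equation}

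\begin{proposition}\label{nozero}
No frame is stretched. Every frame of type $0$ is followed by the steps $\alpha_1,E$.
\end{proposition}

\begin{proof}
Take a frame of type $0$. The step applied to it is some $\alpha_q$. The next frame is plain, and has type $1$ by Lemmas~\ref{late} and~\ref{local}(b). The second step is not $\beta_1$, by Lemma~\ref{late}(c).

Suppose that the second step is $\gamma_1$. By Lemma~\ref{local}(c) and (b), $e+H>c(f+A)\ge cN$, so $e+H<c(m+H)$. Now \eqref{lin}, (R1) after the two steps, and (R2) give
$$
3e+H<2m-\tfrac53\eta m,\quad f+A\le e+H+\eta(m+3A),\quad g+B\le e+\eta(m+g).
$$
Adding the first two to twice the third, we get $2d+g<\eta(\frac43m+3A+2g)$. By \eqref{zero} and Proposition~\ref{noL}, $A\le7d+2g$ and $m\le8d+3g$. The right-hand side is thus at most $1.6d+0.6g$, a contradiction.

Suppose that the second step is $E$ and that $q\ge2$. Then \eqref{star} implies
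$$
3(e-f+B)+4(H-B)+2(d-g)<-\tfrac{10}3\eta m .
$$
This is impossible, since $H\ge B$, $d\ge g$, and $e-f+B\ge-\eta m$ by (R1).

Suppose that the second step is $\beta_{q'}$ with $q'\ge2$. By (R2) and \eqref{const}, $e-f\le2e-\theta N\le(2c-\theta)N\le N/3$. As $H\le2N$, formula \eqref{beta} shows that the frame obtained after the two steps has $f''-e''=f-e+N\ge\frac23N$ and $m''+A''\le13N$. It is therefore stretched.

So either the two steps are $\alpha_1,E$, or they lead to a stretched frame. If the initial frame is stretched, then $q\ge2$, because (R1) after $\alpha_1$ would give $f\le e+\eta(m+A)$. A stretched frame is thus followed forever by pairs $\alpha_q,\beta_{q'}$ with $q,q'\ge2$. This contradicts Lemma~\ref{doubling}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proposition}\label{alternate}
The late steps are alternately $E$ and $\gamma_1$.
\end{proposition}

\begin{proof}
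Suppose first that $E$ occurs only finitely often. By Proposition~\ref{nozero}, no late frame has type $0$. So only steps $\beta$ and $\gamma$ occur, $A>B$, and $t$ is constant. In a frame of type at least $2$, (R6) and (R1) give $N+B\le2.17(e+B)$ and $B\le e+\eta(N+B)$, whence $N+B\le4.9e$. Together with \eqref{kappa}, this shows that $e\to\infty$, so $d/e\to1$.

A step $\beta_q$ with $q\ge2$ would be applied to a frame of type at least $2$. By \eqref{cost} and \eqref{lin} it would give $3e+2d<N+B\le4.9e$, which is false. So only $\beta_1$ and $\gamma$ occur, and all frames are plain. By Lemma~\ref{local}(d), $\beta_1$ is never followed by $\gamma$, so it does not occur. By Lemma~\ref{local}(c), all steps are $\gamma_q$ with $q\ge2$. This contradicts Lemma~\ref{doubling}.

Hence $E$ occurs infinitely often. Use the parameters of a frame to which it is applied, and put $\phi=e-f$. We have $B\le A+\frac52d$. Indeed, if $B>A$, then the frame is produced by $\alpha_1$, and Proposition~\ref{noL} applies to the frame before it. If $E$ were followed by $\beta_1$, the resulting frame would satisfy, by \eqref{phi},
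$$
f''-e''=A-\phi\ge\tfrac12A+d>\eta(5A+3B)\ge\eta(m''+A''),
$$
and would be stretched. So $E$ is followed by $\gamma_1$, which produces a plain frame with
\begin{equation}\label{Egamma}
(f'',g'',B'')=(N,N,N+B),\qquad e''=N+\phi\le2cN,\qquad m''\le3N .
\end{equation}
It has type $1$ by Lemma~\ref{local}(b). The next step is not $\beta_1$, by Lemma~\ref{late}(c). It is not $\gamma_1$, because parts (b) and (c) of Lemma~\ref{local} would contradict each other. It is not $\beta_q$ with $q\ge2$, because \eqref{beta} would give a frame with $f-e\ge N$ and $m+A\le15N$, with $N$ as in \eqref{Egamma}, and such a frame is stretched. So it is $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comb}{\rm(ii)}]
The steps $E,\gamma_1$ replace $(\sA,\sB)$ by $(\mathsf{ABBA},\mathsf{ABB})$, and $y_1y_2\cdots=\sB\sA\,y''_1y''_2\cdots$. By Proposition~\ref{alternate}, $\bfx$ is exceptional, the morphism being $0\mapsto\sA$, $1\mapsto\sB$.

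From one step $E$ to the next, $(A,B,d)$ becomes $(2A+2B,\ A+2B,\ d+B)$. By \eqref{Egamma}, $g=A/2$ and $e-f$ is constant along these frames. Therefore $A/B\to\sqrt2$, $d/B\to\sqrt2-1$ and $m/B\to2$. The inequality $e+g+B<c(m+g+B)$ of Lemma~\ref{long} gives in the limit
$$
c\ge\frac{1+\sqrt2}{3+1/\sqrt2}=\frac{4+5\sqrt2}{17}.
$$
Since $c$ can be taken arbitrarily close to $\rho(\bfx)-1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{wide}]
Let $\bfx$ be the $b$-ary expansion of $\xi$. If $j=r(n,\bfx)$, then $(b^j-b^i)\xi$ is within $b^{-n}$ of an integer for some $i<j$. Hence $\rep(\bfx)\ge1/(\mu-1)$; this is \cite[Lemma 3.6]{BK17}. For $\theta=1/(\mu-1)$ we have $c_0=1/(\mu^2-\mu)$ and $c_1=\mu/(\mu^2-1)$. Moreover, $\mu<\mu_2$ means $\theta^2+\theta^3>1$, and $\mu\le2.05$ implies $\theta>19/20$. So the lower bounds follow from Theorem~\ref{comb}. For $\mu\ge2.029$ we have $1+c_1<1.651$, so there is no exception.

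It remains to show that \eqref{sharp} is attained. Put $n_1=2$, $n_{k+1}=\lceil\mu n_k\rceil+2$ and $\xi=\sum_{k\ge1}b^{-n_k}$. The partial sums have denominators $b^{n_k}$ and show that $\mu(\xi)\ge\mu$. For the converse we argue as in \cite{Bu08}. The Folding Lemma \cite{PS92} states that if $R/Q=[0;a_1,\dots,a_r]$ is reduced, $r$ is even, and $a_r,s\ge2$ are integers, then
$$
\frac RQ+\frac1{sQ^2}=[0;a_1,\dots,a_r,s-1,1,a_r-1,a_{r-1},\dots,a_1].
$$
We start from $b^{-n_1}+b^{-n_2}=[0;b^2-1,1,b^{n_2-4}-1,b^2]$ and apply it with $s=b^{n_{k+1}-2n_k}\le b^{(\mu-2)n_k+3}$ for $k\ge2$. It follows that the partial quotient after a convergent of $\xi$ with denominator $Q$ is $O(Q^{\mu-2})$. Thus $\mu(\xi)=\mu$.

Let $k$ be large and $n_k-n_{k-1}\le n\le n_{k+1}-n_k$. The expansion $\bfx$ of $\xi$ has $n+1$ factors of length $n$ with at most one digit $1$. Every other factor occurs only once, since the gaps between the $1$'s are distinct. Counting their positions gives
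$$
p(n,\bfx)=n+1+\min\{n_{k-1},\ n-n_k+n_{k-1}+n_{k-2}\}.
$$
In this range, $(p(n,\bfx)-1)/n$ is largest at $n=n_k-n_{k-2}$. Hence
\[
\rho(\xi,b)=1+\lim_{k\to\infty}\frac{n_{k-1}}{n_k-n_{k-2}}=1+\frac{\mu}{\mu^2-1}.\qedhere
\]
\end{proof}

\end{document}
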